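\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sech}{sech}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\bar{\mathbb{K}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Classification of non-autonomous soliton hierarchies]{Classification of non-autonomous soliton hierarchies in hereditary algebras}
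\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frobenius integrable systems built from the symmetries and master symmetries of a soliton hierarchy, with coefficients analytic in the times, are classified. It is proved that a system with infinitely many independent flows contains no master symmetries other than the Galilean and the scaling ones. All such systems are given in closed form and are mapped to the autonomous hierarchy. For the triangular initial value problem of B{\l}aszak, Marciniak and Szablikowski, previously solved in finite form for two classes of data, a necessary and sufficient condition for a finite solution is found. The results are applied to the Korteweg--de Vries, dispersive water wave and Ablowitz--Kaup--Newell--Segur hierarchies.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with systems of evolutionary PDEs
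\begin{equation}\label{sys}
u_{t_n}=\K_n,\qquad n=0,1,\ldots,
\end{equation}
in which every $\K_n$ is a finite linear combination of the symmetries $K_1,K_2,\ldots$ and the master symmetries $\sigma_{-1},\sigma_0,\sigma_1,\ldots$ of an autonomous soliton hierarchy, with coefficients depending on the times $t_0,t_1,\ldots$. The fields $K_j$ and $\sigma_i$ span the hereditary algebra $\A$ \cite{F83}. The equations \eqref{sys} are compatible when they satisfy the Frobenius condition
\begin{equation}\label{F}
F_{mn}\equiv\partial_m\K_n-\partial_n\K_m+[\K_m,\K_n]=0,\qquad \partial_n=\frac{\partial}{\partial t_n}.
\end{equation}

Such systems were constructed by B{\l}aszak, Marciniak and Szablikowski \cite{BMS}. They assumed the triangular dependence $\K_n=\K_n(t_0,\ldots,t_n)$ and treated \eqref{F} as an initial value problem (IVP) with the data $\Kb_n(t_n)=\K_n(0,\ldots,0,t_n)$. They solved it by a recursive formal series, and summed the series for the data
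\begin{equation}\label{old}
\Kb_n=\sigma_\varepsilon+\sum_{j=1}^n\mathbf a_{n,j}(t_n)K_j,
\end{equation}
where $\varepsilon=-1$ for all $n$ or $\varepsilon=0$ for all $n$ \cite[Theorems 6 and 8]{BMS}. Thus \eqref{old} is sufficient for a finite solution. To our knowledge no necessary condition has been given, and the solutions of \eqref{F} in $\A$ have not been classified.

We obtain the following results for coefficients analytic in the times. The first three do not assume triangularity.
\begin{enumerate}
\item If one member of \eqref{sys} contains a higher master symmetry $\sigma_k$, $k\geqslant1$, then all the members lie in one finite-dimensional space (Theorem~\ref{dich}). Every truly infinite hierarchy therefore lies in $\B=\spn\{\sigma_{-1},\sigma_0,K_1,K_2,\ldots\}$.
\item All solutions of \eqref{F} in $\B$ are given by one formula (Theorem~\ref{aff}). A point transformation reduces them to the autonomous hierarchy (Theorem~\ref{point}). This also solves the equations found in \cite{BMS}.
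\item Near a generic point, a system with a higher master symmetry and finitely many times is gauge equivalent to a single equation (Theorem~\ref{nf}).
\item The triangular IVP has a finite solution if and only if all the data that follow the first datum outside $\B$ lie in a finite-dimensional Lie algebra determined by that datum (Theorem~\ref{main}). We compute this algebra (Theorem~\ref{Z}). Its dimension is at most $2$ for Korteweg--de Vries (KdV), $3$ for dispersive water waves (DWW) and $4$ for Ablowitz--Kaup--Newell--Segur (AKNS), and these bounds are attained.
\end{enumerate}
Section~\ref{s2} contains the tools valid in any Lie algebra and Section~\ref{s3} the classification. Section~\ref{s4} treats solutions and zero-curvature representations. Sections~\ref{s5}--\ref{s7} give examples, among them a local DWW system of four flows that contains $\sigma_1$.

Several ingredients come from earlier work. Time-dependent automorphisms $\exp(\ad T)$ were used to generate single variable-coefficient equations by Fuchssteiner \cite{F93} and by Ma, Bullough and Caudrey \cite{MBC}. Many single non-autonomous soliton equations are known to be equivalent to autonomous ones, see e.g.\ \cite{Gu,Ku}. The action of constant Galilean transformations on whole hierarchies is described in \cite{SM,XY}. The $\sigma$-components of a solution of \eqref{F} form a finite Godbillon--Vey sequence, and the $\sigma$-part of Theorem~\ref{nf} is a local form of results on such sequences due to Camacho and Sc\'ardua and to Cerveau, Lins-Neto, Loray, Pereira and Touzet, see \cite{CLLPT}. The $\sigma$-part of the normal form in Theorem~\ref{Z} is the classical reduction of Riccati and generalized Abel equations, see e.g.\ \cite{Sh}.

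\section{Frobenius integrability and gauge transformations in Lie algebras}\label{s2}

Fix open intervals $I_n\ni0$ and let $D_M=I_0\times\cdots\times I_M$. If there are infinitely many times, we embed $D_M$ in $D_{M+1}$ by $t_{M+1}=0$ and work on the union of all $D_M$. A function on this union is called analytic if it is real analytic on each $D_M$. In either case a product of two nonzero analytic functions is nonzero.

\begin{defn}
A function of the times with values in a real vector space is \emph{finite} if it takes values in a finite-dimensional subspace and has analytic components. A \emph{Frobenius family} is a finite or infinite sequence of finite functions $\K_0,\K_1,\ldots$ satisfying \eqref{F}.
\end{defn}

In this section $\G$ is any real Lie algebra. Let $X\in\G$ be such that $\ad X$ is locally finite, and let $\varphi$ be an analytic function. The \emph{gauge transformation} $(X,\varphi)$ is
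\begin{equation}\label{gauge}
\K_n\mapsto\widetilde\K_n=g\K_n+(\partial_n\varphi)X,\qquad g=e^{-\varphi\ad X}.
\end{equation}
Its inverse is $(X,-\varphi)$. Families related by finitely many such transformations are called gauge equivalent.

\begin{lem}\label{glem}
Under \eqref{gauge} we have $\widetilde F_{mn}=gF_{mn}$ and $(\partial_n+\ad\widetilde\K_n)gY=g(\partial_n+\ad\K_n)Y$ for every finite function $Y$.
\end{lem}

\begin{proof}
The operator $g$ is an automorphism that maps finite functions to finite functions, and $\partial_n(gY)=g\partial_nY-(\partial_n\varphi)[X,gY]$. In both formulas the terms containing derivatives of $\varphi$ cancel.
\end{proof}

Given finite functions $\Kb_n:I_n\to\G$, the IVP of \cite{BMS} for $\K_n=\K_n(t_0,\ldots,t_n)$ reads
\begin{equation}\label{ivp}
\partial_i\K_n+[\K_i,\K_n]=0\quad(i<n),\qquad\K_n(0,\ldots,0,t_n)=\Kb_n(t_n).
\end{equation}
The formal solution in \cite{BMS} expresses $\K_n$ through $\K_0,\ldots,\K_{n-1}$. The usual factorization of propagators expresses it through the data. Let $G_n(t_n)$ be the power series with coefficients in $\operatorname{End}\G$ defined by
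\[
\partial_nG_n=-\ad(\Kb_n)\,G_n,\qquad G_n(0)=1.
\]

\begin{prop}\label{prod}
The IVP \eqref{ivp} has a unique solution in formal power series, namely
\begin{equation}\label{P}
\K_n=G_0(t_0)G_1(t_1)\cdots G_{n-1}(t_{n-1})\,\Kb_n(t_n).
\end{equation}
\end{prop}

\begin{proof}
For $X,Y\in\G$ the series $G_n[X,Y]$ and $[G_nX,G_nY]$ solve the same linear equation with the same initial value, so $G_n$ preserves brackets. Put $P_n=G_0\cdots G_{n-1}$. For $i<n$,
\[
\partial_iP_n=-P_i\ad(\Kb_i)\,G_i\cdots G_{n-1}=-\ad(P_i\Kb_i)\,P_n .
\]
Hence \eqref{P} solves \eqref{ivp}. Given $\K_0,\ldots,\K_{n-1}$, the equations \eqref{ivp} determine the homogeneous parts of $\K_n$ in $t_0,\ldots,t_{n-1}$ one after another, which gives uniqueness.
\end{proof}

We call the data \emph{terminating} if, for each $n$, the coefficients of the series \eqref{P} span a finite-dimensional space. To decide when this happens we use symmetries of one equation. For a finite function $X:I\to\G$ on an open interval $I\ni0$, a \emph{symmetry} of $X$ is a finite function $Y$ with
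\begin{equation}\label{sym}
Y'+[X,Y]=0 .
\end{equation}
Let $Z(X)\subset\G$ be the set of values at $0$ of the symmetries defined on $I$.

\begin{lem}\label{cont}
Every symmetry on a subinterval of $I$ extends uniquely to $I$. Every formal solution of \eqref{sym} at $0$ whose coefficients span a finite-dimensional space is the Taylor series of a symmetry on $I$. The symmetries form a Lie algebra, and evaluation at $0$ is an isomorphism of this algebra onto $Z(X)$.
\end{lem}

\begin{proof}
Let $H$ be a finite-dimensional space containing the values, respectively the coefficients, of the given solution. Let $\pi$ be a linear projection of $\G$ onto $H$. The solution satisfies $Y'=-\pi[X,Y]$. This is a linear system in $H$ with coefficients analytic on $I$, so the solution converges and extends to $I$. The finite function $(1-\pi)[X,Y]$ vanishes to infinite order at some point, and hence everywhere. Uniqueness for the same linear system shows that $Y(0)=0$ implies $Y=0$. The bracket of two symmetries is a symmetry by the Jacobi identity.
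\end{proof}

\section{Classification in hereditary algebras}\label{s3}

As in \cite{BMS}, let $\A$ have the basis $\sigma_i$ ($i\geqslant-1$), $K_j$ ($j\geqslant1$) and the antisymmetric bracket
\begin{equation}\label{A}
[K_i,K_j]=0,\qquad[\sigma_i,K_j]=\kappa_jK_{i+j},\qquad[\sigma_i,\sigma_j]=(j-i)\sigma_{i+j},
\end{equation}
where $\kappa_j=\rho+j-1$, $\rho\in\R$ and $K_0=0$. The KdV, DWW and AKNS hierarchies have $\rho=\frac12$, $1$ and $0$, respectively. We put
\[
\mathcal V=\spn\{K_j\},\qquad\B=\spn\{\sigma_{-1},\sigma_0\}\oplus\mathcal V,\qquad\A_+=\spn\{\sigma_i:i\geqslant0\}\oplus\mathcal V .
\]
The \emph{height} of a finite $\A$-valued function is the largest $i$ for which its $\sigma_i$-coefficient is not identically zero, or $-\infty$ if there is none. Its \emph{degree} is the largest such $j$ for $K_j$, or $0$ if there is none.

The Jacobi identity needs some care. For $n\geqslant1$,
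\[
[\sigma_{-1},[\sigma_n,K_1]]-[\sigma_n,[\sigma_{-1},K_1]]-[[\sigma_{-1},\sigma_n],K_1]=\rho(\rho-1)K_n .
\]
So $\sigma_{-1}$, $\sigma_n$ and $\mathcal V$ can lie in one Lie algebra only if $\rho\in\{0,1\}$. Such defects are familiar for nonlocal vector fields \cite{OSW}, and this one does not affect the hierarchies of \cite{BMS}, which lie in $\B$.

In the other direction, let $\sigma_i=\lambda^{i+1}\partial_\lambda$ act on the powers $K_j=\lambda^{\kappa_j}$, $j\in\mathbb Z$. The span of the $K_j$ with $j\geqslant1$ is invariant under $\sigma_0,\sigma_1,\ldots$, and the span of those with $j\leqslant0$ is invariant under $\sigma_{-1},\sigma_0$. Hence $\A_+$ and $\B$ are Lie algebras for every $\rho$. For $\rho=0$ the space $\mathcal V$ is the module $\R[\lambda]$, and for $\rho=1$ it is $\R[\lambda]/\R$, so in these cases $\A$ is a Lie algebra. From now on
\[
\G=\A\quad\text{if }\rho\in\{0,1\},\qquad\G=\A_+\quad\text{otherwise}.
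\]
Every Lie algebra spanned by $\mathcal V$ and some of the $\sigma_i$ is contained in $\B$ or in $\G$. We use only the gauge transformations generated by $\sigma_0$, by the $K_j$, and by $\sigma_{-1}$ when it belongs to the algebra under consideration. The operator $\ad\sigma_0$ is diagonal and the others are locally nilpotent.

\subsection{Higher master symmetries}

The first theorem does not use the Jacobi identity, so it holds in all of $\A$ for every $\rho$.

\begin{thm}\label{dich}
Suppose that a member $\K_m$ of an $\A$-valued Frobenius family has height $k\geqslant1$ and degree $d$. Then every member has height at most $k$ and degree at most $\max(d,1-\rho)$. In particular, a Frobenius family whose values span an infinite-dimensional space takes values in $\B$.
\end{thm}

\begin{proof}
Let $p\neq0$ be the $\sigma_k$-coefficient of $\K_m$. Suppose that $\K_n$ has height $l>k$, with $\sigma_l$-coefficient $q\neq0$. The derivatives in $F_{mn}$ have height at most $l$. Hence the $\sigma_{k+l}$-coefficient of $F_{mn}$ is $(l-k)pq\neq0$, a contradiction.

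Now suppose that $\K_n$ has degree $r>\max(d,1-\rho)$, with $K_r$-coefficient $h\neq0$. Then $\kappa_r>0$. The derivatives in $F_{mn}$ have degree at most $r$. The bracket of the $\mathcal V$-part of $\K_m$ with $\K_n$ has degree at most $d+k<r+k$, by the first part of the proof. Hence the $K_{r+k}$-coefficient of $F_{mn}$ is $\kappa_rph\neq0$, again a contradiction.
\end{proof}

\begin{rem}
For coefficients of class $C^1$ the same argument gives the same bounds on the open set where $p\neq0$. The assumption that each member is a finite sum cannot be dropped. The additional symmetries of Orlov--Schulman type \cite{OS} give the solution $\K_0=\sigma_k+\sum_{j\geqslant1}\kappa_jt_jK_{j+k}$, $\K_j=K_j$ of \eqref{F}.
\end{rem}

\subsection{Frobenius integrability in the subalgebra $\B$}

Let $E(a,b)=e^{-a\ad\sigma_0}e^{-b\ad\sigma_{-1}}$. By \eqref{A},
\[
E(a,b)K_j=\sum_{r=0}^{j-1}\binom{\kappa_j}{r}(-b)^re^{-\kappa_{j-r}a}K_{j-r}.
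\]
Since $e^{-a\ad\sigma_0}\sigma_{-1}=e^a\sigma_{-1}$, we also have
\begin{equation}\label{E}
\begin{gathered}
E(a,b)E(\tilde a,\tilde b)=E(a+\tilde a,\,e^{-\tilde a}b+\tilde b),\\
dE(a,b)=-\ad(da\,\sigma_0+e^adb\,\sigma_{-1})\,E(a,b).
\end{gathered}
\end{equation}

\begin{thm}\label{aff}
For every $\rho$, the $\B$-valued Frobenius families are exactly the families
\begin{equation}\label{all}
\K_n=(\partial_na)\,\sigma_0+e^a(\partial_nb)\,\sigma_{-1}+\sum_j(\partial_n\theta_j)\,E(a,b)K_j,
\end{equation}
where $a,b,\theta_1,\theta_2,\ldots$ are analytic functions vanishing at $t=0$ and each time $t_n$ occurs in only finitely many $\theta_j$. These functions are determined by the family.
\end{thm}

\begin{proof}
The family $\sum_j(\partial_n\theta_j)K_j$ satisfies \eqref{F}. Applying $(\sigma_{-1},b)$ and then $(\sigma_0,a)$ to it gives \eqref{all}, which is therefore a Frobenius family by Lemma~\ref{glem}.

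Conversely, take a Frobenius family in $\B$. Brackets in $\B$ have no $\sigma_0$-component, so by \eqref{F} the $\sigma_0$-coefficients form a closed $1$-form. It has a unique primitive vanishing at $0$ on each box $D_M$. These primitives are compatible and define $a$. The transformation $(\sigma_0,-a)$ produces a Frobenius family in $\R\sigma_{-1}\oplus\mathcal V$. Brackets in this algebra lie in $\mathcal V$, so the $\sigma_{-1}$-coefficients now form a closed $1$-form $db$. The transformation $(\sigma_{-1},-b)$ produces a Frobenius family in the abelian algebra $\mathcal V$, whose $K_j$-coefficients form closed $1$-forms $d\theta_j$. The $n$-th member is finite, so $\partial_n\theta_j=0$ for large $j$. Each of the three steps is unique.
\end{proof}

We next solve the IVP \eqref{ivp} for arbitrary $\B$-valued data. Write them as
\[
\Kb_n=X_n+g_n,\qquad X_n=\alpha_n(t_n)\sigma_0+\beta_n(t_n)\sigma_{-1},\qquad g_n(t_n)\in\mathcal V,
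\]
and define the following functions of $t_n$ alone:
\[
A_n=\int_0^{t_n}\alpha_n\,dt,\quad B_n=\int_0^{t_n}e^{-A_n}\beta_n\,dt,\quad R_n=E(A_n,B_n),\quad\Theta_n=\int_0^{t_n}R_n^{-1}g_n\,dt .
\]
By \eqref{E} we have $\partial_nR_n=-\ad(X_n)R_n$, and differentiation shows that
\begin{equation}\label{Gn}
G_n=R_n\,e^{-\ad\Theta_n}.
\end{equation}
Also by \eqref{E}, the product $E_n=R_0\cdots R_n$ equals $E(a^{(n)},b^{(n)})$, where
\[
a^{(n)}=\sum_{i\leqslant n}A_i,\qquad b^{(n)}=\sum_{i\leqslant n}e^{a^{(i)}-a^{(n)}}B_i .
\]
Finally put $\Xi_n=\sum_{i\leqslant n}E_i\Theta_i$, with $E_{-1}=1$ and $\Xi_{-1}=0$.

\begin{cor}\label{ivpB}
For $\B$-valued data the solution of \eqref{ivp} is the finite function
\begin{equation}\label{solB}
\K_n=E_{n-1}\Kb_n+[E_{n-1}\Kb_n,\Xi_{n-1}].
\end{equation}
On $D_M$ it has the form \eqref{all} with $a=a^{(M)}$, $b=b^{(M)}$ and $\sum_j\theta_jK_j=E_M^{-1}\Xi_M$.
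\end{cor}

\begin{proof}
We evaluate \eqref{all} for these $a,b,\theta_j$. For $n\leqslant i\leqslant M$ we have $\partial_nE_i=-\ad(E_{n-1}X_n)E_i$. Take $i=M$ and compare with \eqref{E}. As $\ad$ is injective on $\spn\{\sigma_{-1},\sigma_0\}$, the first two terms of \eqref{all} add up to $E_{n-1}X_n$. The last term is
\[
E_M\partial_n(E_M^{-1}\Xi_M)=\partial_n\Xi_M+[E_{n-1}X_n,\Xi_M].
\]
On the right, the summands $E_i\Theta_i$ with $i>n$ contribute $0$. The summand with $i=n$ contributes $E_n\partial_n\Theta_n=E_{n-1}g_n$, and those with $i<n$ contribute $[E_{n-1}X_n,\Xi_{n-1}]$. Since $\mathcal V$ is abelian, the total is \eqref{solB}. This family satisfies \eqref{F} by Theorem~\ref{aff}. It is triangular and has the required initial values.
\end{proof}

The data \eqref{old} are the cases $(\alpha_n,\beta_n)=(0,1)$ and $(1,0)$. In the second case, for instance,
\[
E_i\Theta_i=\sum_je^{-\kappa_j(t_0+\cdots+t_i)}\Bigl(\int_0^{t_i}e^{\kappa_jt}\mathbf a_{i,j}(t)\,dt\Bigr)K_j,
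\]
and \eqref{solB} becomes the formula of \cite[Theorem 8]{BMS}. Theorem~\ref{aff} and Corollary~\ref{ivpB} hold for smooth coefficients as well, with the same proofs.

\subsection{Frobenius integrability outside $\B$}

Families that leave $\B$ have the following local structure.

\begin{thm}\label{nf}
Let $\K_0,\ldots,\K_M$ be a $\G$-valued Frobenius family of maximal height $k\geqslant1$. Near any point at which some member has a nonzero $\sigma_k$-coefficient, the family is gauge equivalent to
\[
\K_n=(\partial_ns)\,X(s),
\]
where $s(t)$ is an analytic function with $ds\neq0$ and $X$ is a finite function of one variable. Conversely, every family of this form satisfies \eqref{F}.
\end{thm}

The proof is in Appendix~\ref{appA}. This theorem does not settle the IVP \eqref{ivp}. Gauge transformations need not preserve triangularity, and the leading coefficients may vanish at $t=0$. The next theorem is global and needs no genericity assumption.

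\begin{thm}\label{main}
Let the data $\Kb_n$ be $\G$-valued, not all of them $\B$-valued, and let $m$ be the first index for which $\Kb_m$ has height at least $1$. Then $Z(\Kb_m)$ is finite-dimensional, and the data are terminating if and only if
\begin{equation}\label{crit}
\Kb_n(t_n)\in Z(\Kb_m)\qquad\text{for all }n>m\text{ and all }t_n\in I_n .
\end{equation}
In that case each series \eqref{P} is the Taylor series of a finite function on the whole of $D_n$.
\end{thm}

\begin{proof}
Write $Z=Z(\Kb_m)$. If $Y$ is a symmetry of $X=\Kb_m$, then $X(t_0),Y(t_0)$ is a Frobenius family with two members. Theorem~\ref{dich} bounds the height and the degree of $Y$ in terms of $X$, so $Z$ is finite-dimensional. For $C\in\G$ the series $G_mC$ is the formal solution of \eqref{sym} with the initial value $C$. By Lemma~\ref{cont}, its coefficients span a finite-dimensional space if and only if $C\in Z$, and then it defines a finite function on $I_m$.

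Suppose that the data are terminating, and let $n>m$. In \eqref{P} set $t_i=0$ for all $i<n$ other than $m$. The result is $G_m(t_m)\Kb_n(t_n)$. Hence every Taylor coefficient of $\Kb_n$ lies in $Z$, and \eqref{crit} follows by analyticity.

Suppose now that \eqref{crit} holds. For $i<m$ the datum $\Kb_i$ is $\B$-valued, so $G_i$ is given by \eqref{Gn} and maps finite functions to finite functions. This settles the case $n\leqslant m$. For $i>m$ the operator $\ad\Kb_i$ preserves $Z$, because $Z$ is a subalgebra. The restriction of $G_i$ to $Z$ is then the fundamental matrix of a finite linear system, and is analytic on $I_i$. For $n>m$ it follows that $G_{m+1}\cdots G_{n-1}\Kb_n$ is an analytic function with values in $Z$. The operator $G_m$ maps it to a finite function, and $G_0\cdots G_{m-1}$ preserves finiteness.
\end{proof}

Thus the data up to and including $\Kb_m$ are arbitrary, and the later ones are arbitrary analytic curves in $Z(\Kb_m)$. It remains to compute this algebra.

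Let $X(t)$ have height $k\geqslant1$ and $\sigma_k$-coefficient $\ell(t)$. By Lemma~\ref{cont} we may work on any subinterval on which $\ell\neq0$, even one that does not contain $0$. There we introduce the time $s$ with $ds=\ell\,dt$ and replace $X$ by $X/\ell$. This does not change the symmetries. In the next theorem primes denote $d/ds$.

\begin{thm}\label{Z}
Assume that $\rho\notin\{0,-1,-2,\ldots\}$. Gauge transformations, found without any integration, bring $X$ to the form
\begin{equation}\label{normal}
X=\sigma_k+\sum_{i=-1}^{k-1}p_i(s)\sigma_i+\sum_{j=1}^kf_j(s)K_j,
\end{equation}
where $p_{k-1}=0$ if $\rho=1$, and $p_{-1}=0$ if $\rho\neq1$.
\begin{enumerate}
\item[(a)] Let $(k,\rho)\neq(1,1)$. The symmetries of \eqref{normal} are the functions $Y=cX+\frac1kc'\sigma_0$, where
\begin{equation}\label{ceq}
\begin{gathered}
c''+k(p_0c)'=0,\qquad kp_i'c+(k-i)p_ic'=0\quad(i\neq0),\\
kf_j'c+(k-\kappa_j)f_jc'=0\quad(1\leqslant j\leqslant k).
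\end{gathered}
\end{equation}
Hence $\dim Z(X)\leqslant2$. Equality holds if and only if \eqref{normal} reads $\sigma_k+p_0(s)\sigma_0+\gamma K_j$ with a constant $\gamma$ and $\kappa_j=k$; the last term is absent if there is no such $j$. Further, $Z(X)\neq0$ if and only if, on some subinterval, gauge transformations and a change of time make $X$ constant.
\item[(b)] Let $k=\rho=1$, so that $X=\sigma_1+p_{-1}\sigma_{-1}+f_1K_1$. If $f_1$ is not constant, then $Z(X)=0$. If $f_1$ is constant, then $Z(X)\cong\mathfrak{sl}_2(\R)$, and the symmetries are
\[
Y=cX+c'\sigma_0+\tfrac12c''\sigma_{-1},\qquad c'''+4p_{-1}c'+2p_{-1}'c=0 .
\]
\end{enumerate}
For $\rho=0$ the element $K_1$ is central. The map $\sigma_i\mapsto\sigma_i$, $K_1\mapsto0$, $K_{j+1}\mapsto K_j$ $(j\geqslant1)$ is a homomorphism onto the algebra with $\rho=1$, and $Z(X)$ is the preimage of the algebra $Z$ of the image of $X$.
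\end{thm}

The proof is in Appendix~\ref{appB}. For negative integers $\rho$, which do not occur in our examples, Theorem~\ref{main} holds but we do not compute $Z(X)$.

\begin{cor}\label{bound}
Let $\rho$ not be a negative integer. In the solution of \eqref{ivp} with terminating data as in Theorem~\ref{main}, the members $\K_n$ with $n>m$ span at each point a space of dimension at most $4$ if $\rho=0$, at most $3$ if $\rho=1$, and at most $2$ otherwise. These bounds are attained.
\end{cor}

\begin{proof}
These members lie in $G_0\cdots G_mZ(\Kb_m)$, so Theorem~\ref{Z} gives the bounds. By the same theorem, $Z(\sigma_1)$ is spanned by $\sigma_0$ and $\sigma_1$, together with $\sigma_{-1}$ if $\rho\in\{0,1\}$, and with $K_1$ if $\rho=0$. Take $\Kb_0=\sigma_1$ and let the following data be a basis of $Z(\sigma_1)$.
\end{proof}

\begin{example}
Let $\rho$ be as in Corollary~\ref{bound}, and consider \eqref{old} with $\varepsilon=k\geqslant1$. Then $\Kb_0=\sigma_k$. By Theorem~\ref{Z}, $Z(\sigma_k)$ contains $\sigma_k$, and its intersection with $\mathcal V$ is $\R K_1$ for $\rho=0$ and zero otherwise. So the data terminate if and only if $\kappa_j\mathbf a_{n,j}=0$ for all $n$ and $j$.

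On the other hand, terminating data need not lie in a finite-dimensional subalgebra. The values of $\Kb_0=\sigma_1+t_0\sigma_2$ generate all $\sigma_i$ with $i\geqslant1$. Nevertheless $\Kb_1=\sigma_0$ gives the finite solution $\K_1=\sigma_0+t_0\sigma_1+t_0^2\sigma_2$. Here the leading coefficient of $\Kb_0$ vanishes at the initial point.
\end{example}

\section{Non-autonomous soliton hierarchies, their solutions and zero-curvature representations}\label{s4}

We now regard $K_j$ and $\sigma_i$ as evolutionary vector fields. The bracket is $[X,Y]=Y'[X]-X'[Y]$, where in this section the prime denotes the directional derivative. We assume that $\sigma_0$ and $\sigma_{-1}$ generate one-parameter groups $S_a$ and $T_b$ of point transformations. This is so in the three examples below.

\begin{thm}\label{point}
Let $\K_0,\ldots,\K_M$ be given by \eqref{all}, with $\theta_j=0$ for $j>d$. The substitution $u=S_{a(t)}T_{b(t)}w$ transforms \eqref{sys} into
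\begin{equation}\label{w}
w_{t_n}=\sum_{j=1}^d(\partial_n\theta_j)K_j[w].
\end{equation}
Hence every solution $U(s_1,\ldots,s_d)$ of the autonomous equations $U_{s_j}=K_j[U]$ gives the solution
\begin{equation}\label{u}
u=S_{a(t)}T_{b(t)}\,U(\theta_1(t),\ldots,\theta_d(t))
\end{equation}
of \eqref{sys}. Near a point at which $d\theta_1,\ldots,d\theta_d$ are independent, every solution has this form.
\end{thm}

\begin{proof}
Let $\Phi_\varphi$ be the flow of $X\in\{\sigma_{-1},\sigma_0\}$. Push-forwards satisfy $\partial_\varphi(\Phi_\varphi)_*Y=-(\Phi_\varphi)_*[X,Y]$. Therefore $(\Phi_\varphi)_*e^{\varphi\ad X}Y$ does not depend on $\varphi$ for $Y\in\B$, that is, $(\Phi_\varphi)_*=e^{-\varphi\ad X}$ on $\B$. By the chain rule, the substitution $\tilde u=\Phi_{\varphi(t)}u$ acts on \eqref{sys} as the gauge transformation $(X,\varphi)$. The construction of \eqref{all} in the proof of Theorem~\ref{aff} now gives \eqref{w}, and \eqref{u} follows.

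If the $d\theta_j$ are independent, complete the $\theta_j$ to local coordinates on the space of times. Then \eqref{w} says that $w_{\theta_j}=K_j[w]$ and that $w$ does not depend on the remaining coordinates.
\end{proof}

For the data \eqref{old} we have $d=M$. By \eqref{all} and \eqref{solB}, the matrix $(\partial_n\theta_j)_{n,j=1}^M$ is triangular, and its diagonal entries are nonvanishing multiples of $\mathbf a_{n,n}(t_n)$. So \eqref{u} is the general local solution of the hierarchies of \cite{BMS} wherever all $\mathbf a_{n,n}\neq0$.

The zero-curvature representation of \cite[Section 4]{BMS} extends to every family found above. Let $L$ be the Lax matrix, and let $U_j$ and $V_i$ be the matrices associated with $K_j$ and $\sigma_i$. Define linear maps $W$ and $P$ by
\[
W(K_j)=U_j,\qquad W(\sigma_i)=V_i,\qquad P(K_j)=0,\qquad P(\sigma_i)=\lambda^{i+1}.
\]
The relations for these matrices used in \cite[Section 4 and Appendix D]{BMS} can be written as
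\begin{equation}\label{lax}
\begin{aligned}
L'[X]&=W(X)_x+[W(X),L]-P(X)L_\lambda,\\
W([X,Y])&=W(Y)'[X]-W(X)'[Y]+[W(Y),W(X)]\\
&\quad+P(X)W(Y)_\lambda-P(Y)W(X)_\lambda .
\end{aligned}
\end{equation}

\begin{prop}
Suppose that \eqref{lax} holds on a subalgebra containing the values of a Frobenius family, and that $L'$ is injective. Then the compatibility conditions of
\[
\Psi_x=L\Psi,\qquad\Psi_{t_n}=W(\K_n)\Psi-P(\K_n)\Psi_\lambda
\]
are equivalent to \eqref{sys}.
\end{prop}

\begin{proof}
Put $W_n=W(\K_n)$ and $\mathcal D_n=\frac{d}{dt_n}+P(\K_n)\partial_\lambda$, with the total time derivative. We have $[\mathcal D_m,\mathcal D_n]=P(F_{mn})\partial_\lambda=0$. The first relation in \eqref{lax} gives
\[
\mathcal D_nL-(W_n)_x-[W_n,L]=L'[u_{t_n}-\K_n],
\]
so compatibility with the $x$-equation is equivalent to \eqref{sys}. On solutions of \eqref{sys}, the second relation gives $\mathcal D_mW_n-\mathcal D_nW_m+[W_n,W_m]=W(F_{mn})=0$.
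\end{proof}

\section{Non-autonomous KdV hierarchy}\label{s5}

In this and the next two sections we use the normalizations of \cite{BMS}. For KdV, $\rho=\frac12$ and
\[
K_1=u_x,\qquad K_2=\tfrac14u_{xxx}+\tfrac32uu_x,\qquad\sigma_{-1}=1,\qquad\sigma_0=u+\tfrac12xu_x .
\]
Every infinite-dimensional Frobenius family has the form \eqref{all}, and \eqref{u} reads
\[
u=e^{a}\bigl(U(e^{a/2}x;\theta_1,\theta_2,\ldots)+b\bigr).
\]

Consider the first three members of the hierarchy of \cite[Example 7]{BMS}:
\begin{gather*}
u_{t_0}=1,\qquad u_{t_1}=1+t_1u_x,\\
u_{t_2}=1-\tfrac32(t_0+t_1)t_2u_x+t_2\bigl(\tfrac14u_{xxx}+\tfrac32uu_x\bigr).
\end{gather*}
Corollary~\ref{ivpB} gives $a=0$, $b=t_0+t_1+t_2$, $\theta_1=\frac12(t_1^2+t_2^3)$ and $\theta_2=\frac12t_2^2$. The KdV soliton with parameter $\eta$ therefore yields the common solution
\[
u=t_0+t_1+t_2+2\eta^2\sech^2\bigl(\eta x+\tfrac12\eta(t_1^2+t_2^3)+\tfrac12\eta^3t_2^2\bigr).
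\]

\section{Non-autonomous DWW hierarchy}\label{s6}

Here $\rho=1$ and
\begin{gather*}
K_1=\begin{pmatrix}u_x\\v_x\end{pmatrix},\qquad
K_2=\begin{pmatrix}\frac14v_{xxx}+uv_x+\frac12vu_x\\u_x+\frac32vv_x\end{pmatrix},\\
\sigma_{-1}=\begin{pmatrix}-v\\2\end{pmatrix},\qquad
\sigma_0=xK_1+\begin{pmatrix}2u\\v\end{pmatrix},\qquad
\sigma_1=xK_2+\begin{pmatrix}\frac34v_{xx}+uv\\2u+v^2\end{pmatrix}.
\end{gather*}

\subsection{Hierarchies in $\B$}

If $(U,V)$ solves the autonomous hierarchy, then \eqref{u} gives
\[
u=e^{2a}(U-bV-b^2),\qquad v=e^a(V+2b),
\]
where $U$ and $V$ are evaluated at $(e^ax;\theta_1,\theta_2,\ldots)$.

\subsection{Systems containing $\sigma_1$}

The field $\sigma_1$ is local, so Theorem~\ref{Z}(b) produces systems of PDEs that lie outside $\B$. Let $\Kb_0=\sigma_1+\sum_jh_j(t_0)K_j$. The transformation $(K_j,\varphi)$ adds $j\varphi K_{j+1}+(\partial_0\varphi)K_j$ to $\Kb_0$. Removing the top terms one at a time, we reach the normal form $\sigma_1+f_1K_1$ with
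\begin{equation}\label{inv}
f_1=\sum_{j\geqslant1}\frac{(-1)^{j-1}}{(j-1)!}\,\partial_0^{\,j-1}h_j .
\end{equation}
The flow $\Kb_0$ can thus be followed by a nonzero finite flow in a triangular family if and only if \eqref{inv} is constant. For example, $\sigma_1+t_0^2K_2$ admits no such flow.

For $\Kb_0=\sigma_1+t_0K_2$ we have $f_1=-1$. Taking $c=1,t_0,t_0^2$ in Theorem~\ref{Z}(b) and undoing the gauge transformation, we obtain the symmetries
\[
Y_1=\Kb_0-K_1,\qquad Y_2=\sigma_0+t_0\Kb_0,\qquad Y_3=\sigma_{-1}+2t_0\sigma_0+t_0^2(\Kb_0+K_1).
\]
Their values at $t_0=0$ are $\sigma_1-K_1$, $\sigma_0$ and $\sigma_{-1}$. With these as $\Kb_1,\Kb_2,\Kb_3$, formula \eqref{P} gives
\begin{align*}
\K_0&=\sigma_1+t_0K_2,&\K_1&=Y_1,\\
\K_2&=Y_2+t_1Y_1,&\K_3&=e^{t_2}\bigl(Y_3+2t_1Y_2+t_1^2Y_1\bigr).
\end{align*}
These are four compatible, linearly independent local flows. By Corollary~\ref{bound}, any further triangular member is at each point a linear combination of $\K_1,\K_2,\K_3$.

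\section{Non-autonomous AKNS hierarchy}\label{s7}

Here $\rho=0$ and, with $\mathrm i^2=-1$,
\[
K_1=\begin{pmatrix}-2\mathrm iq\\2\mathrm ir\end{pmatrix},\qquad K_2=\begin{pmatrix}q_x\\r_x\end{pmatrix},\qquad\sigma_{-1}=xK_1,\qquad\sigma_0=\begin{pmatrix}(xq)_x\\(xr)_x\end{pmatrix}.
\]
If $(Q,R)$ solves the autonomous hierarchy, then the family \eqref{all} has the solution
\[
q=e^{a-2\mathrm ibe^ax}\,Q(e^ax;\theta_1,\theta_2,\ldots),\qquad r=e^{a+2\mathrm ibe^ax}\,R(e^ax;\theta_1,\theta_2,\ldots).
\]

For a flow outside $\B$, take $X=\sigma_1+h_1K_1+h_2K_2+h_3K_3$, where $K_3$ is the nonlinear Schr\"odinger flow and $h_j=h_j(t_0)$. The last part of Theorem~\ref{Z} and formula \eqref{inv} show that $\dim Z(X)=4$ if $h_2-\partial_0h_3$ is constant. Otherwise $Z(X)=\R K_1$, and only multiples of the phase rotation $K_1$ can follow $X$ in a triangular family.

\appendix

\section{}\label{appA}

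This appendix contains the proof of Theorem~\ref{nf}. The converse statement follows by substitution into \eqref{F}. For the direct statement put $\omega=\sum_n\K_n\,dt_n$. Both \eqref{F} and \eqref{gauge} are expressed through this $1$-form, so they are invariant under changes of the time coordinates.

Let the $1$-form $\omega_i$ be the $\sigma_i$-component of $\omega$. Then $\omega_i=0$ for $i>k$, and $\omega_k\neq0$ near the given point. The $\sigma_l$-component of \eqref{F} is
\begin{equation}\label{GV}
d\omega_l+\sum_{i<j,\ i+j=l}(j-i)\,\omega_i\wedge\omega_j=0 .
\end{equation}
We claim that $\omega_i\wedge\omega_k=0$ for $1\leqslant i\leqslant k$. The descending induction that follows is the one in \cite[Section 2.1]{CLLPT}. The claim is trivial for $i=k$. Let $1\leqslant i<k$, and suppose that $\omega_{i+1},\ldots,\omega_k$ are multiples of $\omega_k$. In \eqref{GV} with $l=k+i$ we have $\omega_l=0$, and each product other than $\omega_i\wedge\omega_k$ vanishes. Hence $(k-i)\,\omega_i\wedge\omega_k=0$.

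Equation \eqref{GV} with $l=k$ now reads $d\omega_k+k\,\omega_0\wedge\omega_k=0$, so $\omega_k\wedge d\omega_k=0$. By the Frobenius theorem there are local analytic coordinates $(s,y_1,\ldots,y_M)$, centred at the given point and ranging over a box, in which $\omega_k$ is a multiple of $ds$. The same is then true of $\omega_1,\ldots,\omega_k$. Therefore
\[
\omega=X\,ds+\sum_\mu Y_\mu\,dy_\mu,\qquad Y_\mu\in\B\cap\G .
\]
For fixed $s$ the $Y_\mu$ form a Frobenius family in the variables $y$. Apply Theorem~\ref{aff} to it. The functions $a,b,\theta_j$ are obtained by integration from $y=0$, so they are analytic in $(s,y)$. Only finitely many $\theta_j$ are nonzero, and $b=0$ if $\G=\A_+$.

Now apply to $\omega$ the transformations $(\sigma_0,-a)$, then $(\sigma_{-1},-b)$ if $\G=\A$, and then all $(K_j,-\theta_j)$. They remove every $Y_\mu$ and leave $\omega=\widetilde X\,ds$. The Frobenius condition becomes $\partial\widetilde X/\partial y_\mu=0$, which completes the proof.

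\section{}\label{appB}

This appendix contains the proof of Theorem~\ref{Z}. Until the last step all $\kappa_j$ are nonzero, and $\sigma_{-1}\in\G$ exactly when $\rho=1$. By Lemma~\ref{glem}, gauge transformations induce isomorphisms of symmetry algebras.

\emph{The normal form.} The $\sigma_k$-coefficient of $X$ is $1$. If $\rho=1$, the transformation $(\sigma_{-1},\varphi)$ preserves this coefficient and replaces $p_{k-1}$ by $p_{k-1}-(k+1)\varphi$. We choose $\varphi$ so that the result is zero. Next, $(K_j,\varphi)$ replaces $X$ by $X+\varphi[X,K_j]+\varphi'K_j$, and $[X,K_j]$ equals $\kappa_jK_{j+k}$ plus elements of $\mathcal V$ of lower degree. If $X$ has degree $r>k$, then $j=r-k$ and a suitable $\varphi$ lower the degree without changing the $\sigma$-part. After finitely many steps we reach \eqref{normal}.

\emph{The form of a symmetry.} A symmetry $Y$ has height at most $k$ by Theorem~\ref{dich}. Let $c$ be its $\sigma_k$-coefficient and write $Y=cX+B$. Then \eqref{sym} becomes
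\begin{equation}\label{B}
(cX)'+B'+[X,B]=0 .
\end{equation}
If $B$ had height $l$ with $1\leqslant l<k$, the $\sigma_{k+l}$-coefficient in \eqref{B} would be $l-k$ times the leading coefficient of $B$, which is impossible. So $B=\mu\sigma_0+\nu\sigma_{-1}+\zeta$ with $\zeta\in\mathcal V$.

Suppose that $\zeta$ has degree $r\geqslant1$. In \eqref{B} the terms $(cX)'$ and $[X,\mu\sigma_0+\nu\sigma_{-1}]$ have degree at most $k$, and $B'$ has degree at most $r$. The $K_{r+k}$-coefficient is therefore $\kappa_r$ times the leading coefficient of $\zeta$, which is impossible. Hence $\zeta=0$. The $\sigma_k$-coefficient in \eqref{B} now gives $\mu=c'/k$.

\emph{Case} (a). If $\rho\neq1$, then $\nu=0$ because $\sigma_{-1}\notin\G$. If $\rho=1$, then $k\geqslant2$ and $p_{k-1}=0$, so the $\sigma_{k-1}$-coefficient in \eqref{B} is $-(k+1)\nu$. Again $\nu=0$. The remaining coefficients give
\[
(cp_0)'+\mu'=0,\qquad(cp_i)'-i\mu p_i=0\quad(i\neq0),\qquad(cf_j)'-\kappa_j\mu f_j=0,
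\]
and these are the equations \eqref{ceq}.

The first equation in \eqref{ceq} has a two-dimensional solution space, on which $(c,c')$ takes all values in $\R^2$ at each point. All its solutions satisfy the other equations if and only if the coefficients of $c$ and $c'$ in those equations vanish. This means that $p_i=0$ for $i\neq0$, that $f_j'=0$, and that $(k-\kappa_j)f_j=0$, as stated.

Let $Y\neq0$ be a symmetry. After changing its sign if necessary, we have $c>0$ on a subinterval. Apply $(\sigma_0,\varphi)$ with $\varphi=\frac1k\ln c$, and put $\widetilde Y=e^{-\varphi\ad\sigma_0}Y$. Since $Y=c(X+\varphi'\sigma_0)$, the transformed equation has $\widetilde X=\widetilde Y/c$. As $\widetilde Y$ is a symmetry of $\widetilde X$, we get $\widetilde Y'=-[\widetilde X,\widetilde Y]=0$. In the time $\int ds/c$ the function $\widetilde X$ is replaced by the constant $\widetilde Y$. Conversely, a nonzero constant element is a symmetry of itself, and Lemmas~\ref{glem} and~\ref{cont} then give $Z(X)\neq0$.

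\emph{Case} (b). Here $\mu=c'$. The coefficients of $\sigma_0$, $\sigma_{-1}$ and $K_1$ in \eqref{B} give
\[
\mu'=2\nu,\qquad(cp_{-1})'+\nu'+\mu p_{-1}=0,\qquad cf_1'=0 .
\]
If $f_1$ is not constant, then $c=0$ and so $Y=0$. If $f_1$ is constant, we obtain the stated third-order equation. At a fixed point the values $c,c',c''$ are then arbitrary and determine $Y$. Taking the $\sigma$-part of $Y$ at that point is thus an isomorphism of the symmetry algebra onto $\spn\{\sigma_{-1},\sigma_0,\sigma_1\}\cong\mathfrak{sl}_2(\R)$.

\emph{The case $\rho=0$.} Now $[\sigma_i,K_1]=0$ and $[\sigma_i,K_{j+1}]=jK_{i+j+1}$. So the stated map is a homomorphism with kernel $\R K_1$, and it sends symmetries to symmetries. Conversely, suppose that the image of a finite function $Y$ is a symmetry of the image of $X$. Then $Y'+[X,Y]=h(t)K_1$ for some analytic $h$, where the prime is $d/dt$. The function $Y-\bigl(\int_0^th\,dt\bigr)K_1$ is a symmetry of $X$ and has the same value at $0$ as $Y$. This completes the proof.

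\end{document}
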